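\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Advection in convex habitats]{Large negative weights and the benefit of advection in convex habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a population diffuse and drift, at rate $\alpha$, up the gradient of a sign-changing growth rate. Its survival threshold $\lambda_*(\alpha)$ is the principal eigenvalue of an indefinite problem. Cosner and Lou proved in 2003 that $\lambda_*'(0)<0$ when the habitat is convex. We determine what happens for finite $\alpha$. The threshold is always decreasing on an interval. In every habitat of dimension two or more, including the ball, it can instead approximate any positive continuous function of $\alpha$ on a compact subset of $(0,\infty)$. This follows from a large negative weight limit in which a hostile region turns into a reflecting wall. Nevertheless, in every convex habitat $\lambda_*(\alpha)<\lambda_*(0)$ for all $\alpha>0$. We also show that in convex habitats of dimension at most eight, advection of any strength lets a species invade an otherwise identical random diffuser.
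\end{abstract}

\maketitle

\section{\bf{Introduction}}

A population that moves partly at random and partly toward better conditions is described by the model of Belgacem and Cosner \cite{BC},
\begin{equation}
\label{eq:Model}
\begin{cases}
u_t=\nabla\cdot(\nabla u-\alpha u\nabla m)+\lambda u(m-u) & \text{in } \Omega,\\
\partial_n u-\alpha u\,\partial_n m=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
The growth rate $m(x)$ may change sign, $\alpha\geq0$ is the strength of the advection, and $\lambda>0$ compares reproduction with movement. The population survives exactly when $\lambda$ exceeds a threshold $\lambda_*(\alpha)$. When positive, this threshold is the principal eigenvalue of
\begin{equation}
\label{eq:Eig}
\begin{cases}
-\nabla\cdot(e^{\alpha m}\nabla\psi)=\lambda\, m e^{\alpha m}\psi & \text{in } \Omega,\\
\partial_n\psi=0 & \text{on } \partial\Omega.
\end{cases}
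\end{equation}
One expects movement toward better conditions to help, so that $\lambda_*$ should decrease with $\alpha$. Cosner and Lou \cite{CL} showed that $\lambda_*'(0)<0$ if $\Omega$ is convex, and that $\lambda_*'(0)$ can be positive if it is not. Their theorem leaves two questions about convex habitats.

\medskip
\textbf{(Q1):} Is more advection always better? That is, does $\lambda_*$ decrease on $[0,\infty)$?

\textbf{(Q2):} Is any advection better than none? That is, is $\lambda_*(\alpha)<\lambda_*(0)$ for all $\alpha>0$?
\medskip

In this paper we settle both. The answer to (Q1) is yes in dimension one and no for every domain of higher dimension. The answer to (Q2) is yes in all dimensions.

The negative answer comes from the large negative weight limit of Kielty \cite{Kie}. He showed that sending the weight to $-\infty$ outside a subregion $D$ reduces an indefinite eigenproblem to one posed on $D$, with a Dirichlet condition on the interface. We take the same limit in (\ref{eq:Eig}). For $\alpha>0$ the problem again reduces to $D$, but the interface acquires a \emph{Neumann} condition. Thus any non-convex habitat can be imitated inside a convex one. We choose $D$ to be a source joined by a thin tube to a sink (Figure \ref{fig:Habitat}). Relative to the source, the sink carries a large negative weight of the kind in \cite{Kie}, and it imposes a Dirichlet condition at the mouth of the tube. The threshold is then the ratio of the leakage through the tube to the production in the source, and this ratio can be prescribed.

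Section \ref{sec:MR} states the main results, and Section \ref{sec:App} applies them to persistence and to competition. The remaining sections contain the proofs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (0,0) ellipse (5cm and 2.1cm);
\draw[fill=gray!15] (-2.6,-1)--(1.4,-1)--(1.4,0)--(.4,0)--(.4,-.85)--(-.6,-.85)--(-.6,1)--(-2.6,1)--cycle;
\node at (-1.6,0) {$K$};
\node at (-.1,-.5) {$T$};
\node at (.9,-.5) {$S$};
\node at (2.7,.6) {$m=-t$};
\node at (-4.9,1.4) {$\Omega$};
\end{tikzpicture}
\caption{The subregion $D$, made of a sink $K$, a tube $T$ and a source $S$, inside a convex habitat $\Omega$.}
\label{fig:Habitat}
\end{figure}

\subsection*{Motivation}

Advection up the gradient of $m$ draws individuals toward the best places nearby, and such a place may be a corridor that leads to a sink. A hostile region that kills a random diffuser only repels an advecting one, and so it can form the walls of that corridor. Strengthening the advection may then increase the traffic through the corridor faster than it increases reproduction. On an interval there is no room for walls. In a convex habitat, building the walls always costs the random diffuser more than the corridor costs its advecting counterpart.

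\subsection*{Literature}

Belgacem and Cosner \cite{BC} introduced (\ref{eq:Model}) and proved that sufficiently strong advection guarantees persistence whenever $m$ is positive somewhere; see also \cite{Bel,CC}. The closest earlier result is the theorem of Cosner and Lou \cite{CL} quoted above. Chen and Lou \cite{ChL} found the limit of principal eigenvalues as $\alpha\to\infty$, and Caubet, Deheuvels and Privat \cite{CDP} optimized the eigenvalue over $m$ on an interval. To our knowledge, (Q1) and (Q2) were open for general $m$ between the regimes of small and large $\alpha$.

The competition model of Section \ref{sec:App} is due to Cantrell, Cosner and Lou \cite{CCL1,CCL2}. They proved that the advecting species can invade when $\alpha$ is small and $\Omega$ is convex, and when $\alpha$ is large. Averill, Lam and Lou \cite{ALL} studied intermediate advection by bifurcation methods. For a survey, see \cite{Cos}.

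Without advection, the large negative weight limit was also used by Mazzoleni, Pellacci and Verzini \cite{MPV} in optimal design. Chambers joined by thin tubes are a classical source of counterexamples, as in Matano's work \cite{Mat}. Our answer to (Q2) combines the penalization in Ekeland's variational principle \cite{Eke} with the displacement convexity of McCann \cite{McC} and the HWI inequality of Otto and Villani \cite{OV}.

\section{\bf{Main Results}}
\label{sec:MR}

\subsection*{Thresholds and Growth Rates}

Throughout, $\Omega\subset\R^N$ is a bounded domain with smooth boundary. The proofs also need rougher data. For a bounded Lipschitz domain $D$, a function $m\in L^\infty(D)$ and $\psi\in H^1(D)$, let
\[
\A_\alpha(\psi)=\int_D e^{\alpha m}|\nabla\psi|^2\,dx,\qquad
\B_\alpha(\psi)=\int_D m e^{\alpha m}\psi^2\,dx.
\]
If $\{m>0\}$ has positive measure, the \emph{threshold} is
\[
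\lambda_*(\alpha;D,m)=\inf\left\{\frac{\A_\alpha(\psi)}{\B_\alpha(\psi)}:\psi\in H^1(D),\ \B_\alpha(\psi)>0\right\}\in[0,\infty).
\]
We write $\lambda_*(\alpha)$ when $D=\Omega$ and $m$ is understood. For sign-changing $m$, the threshold is positive exactly when $\int me^{\alpha m}\,dx<0$; see \cite{BC}. The \emph{growth rate} of a rare population in $\Omega$ is
\[
\sigma(\alpha,\lambda)=\max_{\psi\in H^1(\Omega)\setminus\{0\}}
\frac{\lambda\B_\alpha(\psi)-\A_\alpha(\psi)}{\int_\Omega e^{\alpha m}\psi^2\,dx}.
\]
It is the principal eigenvalue of the linearization of (\ref{eq:Model}) at $u=0$, as one sees by putting $u=e^{\alpha m}\psi$. From the definitions, for $\lambda>0$,
\begin{equation}
\label{eq:Equiv}
\lambda>\lambda_*(\alpha)
\iff \A_\alpha(\psi)<\lambda\B_\alpha(\psi)\text{ for some }\psi
\iff \sigma(\alpha,\lambda)>0.
\end{equation}

\subsection*{Monotonicity of the Threshold}

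The first two theorems answer (Q1).

\begin{theorem}[Arbitrary thresholds in higher dimensions]
\label{thm:Arb}
Let $N\geq2$, let $I\subset(0,\infty)$ be a compact interval, and let $\Lambda:I\to(0,\infty)$ be continuous. For each $\epsilon>0$ there is $m\in C^\infty(\overline\Omega)$ such that
\[
|\lambda_*(\alpha)-\Lambda(\alpha)|<\epsilon\quad\text{for all }\alpha\in I.
\]
\end{theorem}

Taking $\Lambda$ increasing shows that the threshold fails to be decreasing, for suitable $m$, in every domain of dimension at least two.

\begin{theorem}[Monotonicity on an interval]
\label{thm:1D}
Let $N=1$ and let $m\in C^2(\overline\Omega)$ be nonconstant. For each $\lambda>0$, the function $\alpha\mapsto\sigma(\alpha,\lambda)$ is strictly increasing on $[0,\infty)$. If $m$ is positive somewhere, then $\lambda_*$ is nonincreasing, and it is strictly decreasing as long as it is positive.
\end{theorem}

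\subsection*{Comparison with Pure Diffusion}

The third theorem answers (Q2).

\begin{theorem}[Benefit of advection in convex habitats]
\label{thm:Convex}
Let $N\geq1$, let $\Omega$ be convex, and let $m\in C^2(\overline\Omega)$ be nonconstant. Then
\[
\sigma(\alpha,\lambda)>\sigma(0,\lambda)\quad\text{for all }\alpha>0\text{ and }\lambda>0.
\]
If $m$ is positive somewhere and $\int_\Omega m\,dx<0$, then $\lambda_*(\alpha)<\lambda_*(0)$ for all $\alpha>0$.
\end{theorem}

Convexity cannot be dropped from this theorem, by the examples in \cite{CL}.

\subsection*{Discussion}

1. Theorems \ref{thm:Arb} and \ref{thm:Convex} are compatible because the limits $\alpha\to0$ and $t\to\infty$ do not commute. Suppose $m=-t$ outside $D$. As $t\to\infty$, the number $\lambda_*(0)$ tends to the Dirichlet threshold of $D$, by \cite[Proposition 3.1]{Kie}. For each fixed $\alpha>0$, the number $\lambda_*(\alpha)$ tends to the no-flux threshold of $D$, by Lemma \ref{lem:Reflect}. In our examples the threshold therefore falls steeply near $\alpha=0$ before it follows the prescribed profile.

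2. The proof of Theorem \ref{thm:Convex} does not integrate a differential inequality in $\alpha$. By Theorem \ref{thm:Arb}, the derivative has no fixed sign. We instead transport the principal eigenfunction at $\alpha=0$ to a trial function for the given $\alpha$ in a single step.

\section{\bf{Applications to Population Dynamics}}
\label{sec:App}

\subsection*{Persistence}

If $\sigma(\alpha,\lambda)>0$, then (\ref{eq:Model}) has a unique positive steady state, which attracts all nonnegative nonzero solutions. Otherwise all nonnegative solutions tend to zero \cite{BC,CC}. We say that the population \emph{persists} or \emph{dies out}, respectively.

\begin{cor}[Persistence and extinction]
\label{cor:Pers}
Fix $\lambda>0$.
\begin{enumerate}
\item[(i)] If $N\geq2$ and $I_+,I_-\subset(0,\infty)$ are disjoint compact sets, there is $m\in C^\infty(\overline\Omega)$ for which the population persists for all $\alpha\in I_+$ and dies out for all $\alpha\in I_-$.
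\item[(ii)] If $N=1$ and the population persists for some $\alpha$, it persists for every larger $\alpha$.
\item[(iii)] If $\Omega$ is convex and the population persists for $\alpha=0$, it persists for all $\alpha>0$.
\end{enumerate}
\end{cor}

So even in a disk, survival and extinction can alternate any finite number of times as the advection increases.

\subsection*{Invasion of a Random Diffuser}

Consider two species that differ only in how they move:
\begin{equation}
\label{eq:Comp}
\begin{cases}
u_t=\nabla\cdot(\nabla u-\alpha u\nabla m)+\lambda u(m-u-v) & \text{in }\Omega,\\
v_t=d\Delta v+\lambda v(m-u-v) & \text{in }\Omega,\\
\partial_nu-\alpha u\,\partial_nm=\partial_nv=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Suppose that the second species can live alone, at a steady state $\theta\in C^2(\overline\Omega)$ that is positive on $\overline\Omega$:
\begin{equation}
\label{eq:Theta}
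d\Delta\theta+\lambda\theta(m-\theta)=0\ \text{ in }\Omega,\qquad \partial_n\theta=0\ \text{ on }\partial\Omega.
\end{equation}
The equilibrium $(0,\theta)$ is linearly unstable when the \emph{invasion rate}
\[
\sigma_{\rm inv}=\max_{\psi\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega e^{\alpha m}\big(\lambda(m-\theta)\psi^2-|\nabla\psi|^2\big)\,dx}{\int_\Omega e^{\alpha m}\psi^2\,dx}
\]
is positive. Theorem \ref{thm:Convex} does not apply directly, since the invader follows $m$ but grows according to $m-\theta$.

\begin{theorem}[Invasion at every advection rate]
\label{thm:Inv}
Let $\Omega$ be convex, $N\leq8$ and $d\geq1$, and let $m\in C^2(\overline\Omega)$ be nonconstant. For every $\alpha>0$,
\[
\sigma_{\rm inv}\geq
\frac{\int_\Omega(d-1+d\alpha\theta)\,e^{\alpha\theta}|\nabla\theta|^2\,dx}{\int_\Omega\theta^2e^{\alpha\theta}\,dx}>0.
\]
\end{theorem}

The case of identical diffusion rates is $d=1$. The bound $N\le 8$ comes from a single inequality in the proof. We do not claim that it is sharp, and we do not know whether the conclusion holds in every dimension.

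\section{\bf{Large Negative Weight Lemmas}}
\label{sec:Neg}

The first lemma lets us work with discontinuous weights and smooth them at the end.

\begin{lemma}[Continuity Lemma]
\label{lem:Cont}
Let $D$ be a bounded Lipschitz domain and $\alpha_j\to\alpha$. Suppose that $m_j\to m$ a.e., that $\sup_j\|m_j\|_{L^\infty(D)}<\infty$, and that $\{m>0\}$ has positive measure. Then $\lambda_*(\alpha_j;D,m_j)\to\lambda_*(\alpha;D,m)$.
\end{lemma}

\begin{proof}
Let $\A_j,\B_j$ be the forms for $(\alpha_j,m_j)$ and $\A,\B$ those for $(\alpha,m)$. For fixed $\psi$ we have $\A_j(\psi)\to\A(\psi)$ and $\B_j(\psi)\to\B(\psi)$, so the limit superior is at most $\lambda_*(\alpha;D,m)$.

Suppose that $\lambda_*(\alpha_j;D,m_j)<\lambda<\lambda_*(\alpha;D,m)$ along a subsequence. Choose $\psi_j$ with $\|\psi_j\|_{L^2}=1$ and $\A_j(\psi_j)<\lambda\B_j(\psi_j)$. This sequence is bounded in $H^1(D)$, so we may assume that $\psi_j\to\psi$ weakly in $H^1$ and strongly in $L^2$. Then $\B_j(\psi_j)\to\B(\psi)$, and $e^{\alpha_jm_j/2}\nabla\psi_j\rightharpoonup e^{\alpha m/2}\nabla\psi$ in $L^2$. Hence $\A(\psi)\leq\lambda\B(\psi)$.

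If $\B(\psi)>0$, this contradicts the choice of $\lambda$. Otherwise $\A(\psi)=\B(\psi)=0$, so $\psi$ is a nonzero constant and $\int_Dme^{\alpha m}\,dx=0$. Choose $\eta\in H^1(D)$ with $\int_Dme^{\alpha m}\eta\,dx>0$. The trial functions $1+\tau\eta$, with $\tau\searrow0$, show that $\lambda_*(\alpha;D,m)=0$. This is again a contradiction.
\end{proof}

\begin{lemma}[Reflecting Limit]
\label{lem:Reflect}
Let $D$ be a Lipschitz domain with $\overline D\subset\Omega$, and let $m\in L^\infty(D)$ be positive on a set of positive measure. Define $m^t=m$ on $D$ and $m^t=-t$ on $\Omega\setminus D$. Then
\[
\lambda_*(\alpha;\Omega,m^t)\to\lambda_*(\alpha;D,m)\quad\text{as }t\to\infty,
\]
uniformly for $\alpha$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\A_\alpha,\B_\alpha$ be the forms for $(D,m)$. The forms for $(\Omega,m^t)$ are
\begin{equation}
\label{eq:Split}
\A_\alpha(\psi|_D)+e^{-\alpha t}\int_{\Omega\setminus D}|\nabla\psi|^2\,dx
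\quad\text{and}\quad
\B_\alpha(\psi|_D)-te^{-\alpha t}\int_{\Omega\setminus D}\psi^2\,dx.
\end{equation}
Thus $\lambda_*(\alpha;\Omega,m^t)\geq\lambda_*(\alpha;D,m)$ for $t\geq0$.

Let $t_j\to\infty$ and $\alpha_j\to\alpha>0$. The last inequality and Lemma \ref{lem:Cont} give
\[
\liminf_j\lambda_*(\alpha_j;\Omega,m^{t_j})\geq\lambda_*(\alpha;D,m).
\]
Conversely, take $\psi\in H^1(D)$ with $\B_\alpha(\psi)>0$ and extend it to an element of $H^1(\Omega)$. The exterior terms in (\ref{eq:Split}) tend to zero, so the limit superior is at most $\A_\alpha(\psi)/\B_\alpha(\psi)$. Therefore $\lambda_*(\alpha_j;\Omega,m^{t_j})\to\lambda_*(\alpha;D,m)$. The limit is continuous in $\alpha$ by Lemma \ref{lem:Cont}, and uniform convergence follows.
\end{proof}

Next we construct the subregion. Let $N\geq2$. Fix $r,\kappa>0$ and two positive step functions $\mu_T,\mu_S$ on $(0,1)$. For small $\delta>0$ define the planar sets
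\[
K=(-r,0)\times(0,r),\qquad T=[0,\delta]\times(0,\kappa\delta^3),\qquad S=(\delta,2\delta)\times(0,\delta).
\]
Their union is an open polygon. Let $D_\delta=(K\cup T\cup S)\times(0,r)^{N-2}$, and let $m_\delta$ be the function of $(x_1,x_2)$ given by
\[
m_\delta=-1\text{ on }K,\qquad
m_\delta=\mu_T\Big(\frac{x_2}{\kappa\delta^3}\Big)\text{ on }T,\qquad
m_\delta=\mu_S\Big(\frac{x_2}{\delta}\Big)\text{ on }S.
\]
The production in the source and the conductance of the tube are $\delta^2a(\alpha)$ and $\delta^2b(\alpha)$, where
\[
a(\alpha)=\int_0^1\mu_Se^{\alpha\mu_S}\,dy,\qquad b(\alpha)=\kappa\int_0^1e^{\alpha\mu_T}\,dy.
\]

\begin{lemma}[Source and Sink Lemma]
\label{lem:Sink}
As $\delta\to0$, we have $\lambda_*(\alpha;D_\delta,m_\delta)\to b(\alpha)/a(\alpha)$ uniformly on each compact interval $I\subset[0,\infty)$.
\end{lemma}

\begin{proof}
We give the proof for $N=2$. For $N\geq3$, use the same trial function, and integrate inequality (\ref{eq:Lower}) below over $x_3,\dots,x_N$. Write $m=m_\delta$.

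\textbf{Upper bound:} Let $\psi=0$ on $K$, $\psi=x_1/\delta$ on $T$, and $\psi=1$ on $S$. Then $\A_\alpha(\psi)=\delta^2b$ and $\B_\alpha(\psi)\geq\delta^2a$. Hence the threshold is at most $b/a$.

\textbf{Lower bound:} Let $\lambda\geq\lambda_0=\frac12\min_I(b/a)$ and $\psi\in H^1(D_\delta)$. Put
\[
\E=\A_\alpha(\psi)+\lambda e^{-\alpha}\int_K\psi^2\,dx.
\]
Below, $C$ denotes constants independent of $\delta$, $\psi$, $\lambda\geq\lambda_0$ and $\alpha\in I$. We have $\|\psi\|_{H^1(K)}^2\leq C\E$ and $\int_{T\cup S}|\nabla\psi|^2\,dx\leq\E$. Define the weighted average across the tube,
\[
g(x_1)=\frac1{\delta^3b}\int_0^{\kappa\delta^3}e^{\alpha\mu_T(x_2/\kappa\delta^3)}\psi(x_1,x_2)\,dx_2,\qquad 0\leq x_1\leq\delta.
\]
H\"older's inequality and the trace embedding $H^1(K)\to L^4(\partial K)$ give
\begin{equation}
\label{eq:Drain}
|g(0)|\leq C\delta^{-3/4}\E^{1/2}.
\end{equation}
By Cauchy--Schwarz,
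\[
|g(\delta)-g(0)|\leq\frac1{\delta^3b}\int_Te^{\alpha m}|\partial_1\psi|\,dx\leq\delta^{-1}b^{-1/2}\E^{1/2}.
\]
Let $\psi_S$ be the mean of $\psi$ over $S$. Rescale $S$ to a unit square, so that the mouth of the tube has length $\kappa\delta^2$. The same trace embedding and Poincar\'e's inequality give
\[
|\psi_S-g(\delta)|\leq C\delta^{-1/2}\E^{1/2},\qquad
\|\psi-\psi_S\|_{L^2(S)}\leq C\delta\,\E^{1/2}.
\]
Combining these estimates, we find $\delta|\psi_S|\leq(b^{-1/2}+C\delta^{1/4})\E^{1/2}$. Since $\int_Sme^{\alpha m}\,dx=\delta^2a$, the triangle inequality yields
\[
\int_Sme^{\alpha m}\psi^2\,dx\leq\big(a^{1/2}\delta|\psi_S|+C\delta\E^{1/2}\big)^2\leq\Big(\frac ab+C\delta^{1/4}\Big)\E.
\]
In the tube, integration along horizontal lines gives
\[
\int_T\psi^2\,dx\leq2\delta\|\psi\|^2_{L^2(\partial K)}+2\delta^2\int_T|\partial_1\psi|^2\,dx\leq C\delta\,\E.
\]
Therefore
\begin{equation}
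\label{eq:Lower}
\A_\alpha(\psi)-\lambda\B_\alpha(\psi)
=\E-\lambda\int_{T\cup S}me^{\alpha m}\psi^2\,dx
\geq\Big(1-\lambda\Big(\frac ab+C\delta^{1/4}\Big)\Big)\E.
\end{equation}
For small $\delta$ we may take $\lambda=(a/b+C\delta^{1/4})^{-1}$, since this number is at least $\lambda_0$. The right side of (\ref{eq:Lower}) then vanishes, so the threshold is at least this $\lambda$.
\end{proof}

\begin{rem}
After division by $\delta^2$, the tube and the source contribute terms of order one, while the sink has weight $-\delta^{-2}e^{-\alpha}$. Inequality (\ref{eq:Drain}) plays the role of the draining estimate in \cite{Kie}. It shows that $g(0)=O(\delta^{1/4})$ when $\E=O(\delta^2)$, which is a Dirichlet condition in the limit.
\end{rem}

\section{\bf{Monotonicity and Transport Lemmas}}

\subsection*{An inequality on the interval}

The next lemma is proved by calibration: we add an exact derivative that makes the integrand nonnegative.

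\begin{lemma}[Riccati Lemma]
\label{lem:Ric}
Let $w\in C^1[0,L]$ be not identically zero. Suppose that $\psi>0$ on $[0,L]$ solves
\[
(e^w\psi')'+we^w\psi=0,\qquad\psi'(0)=\psi'(L)=0.
\]
Then $\int_0^Lwe^w(w\psi^2-\psi'^2)\,dy>0$.
\end{lemma}

\begin{proof}
Let $R=-e^w\psi'/\psi$. Then
\begin{equation}
\label{eq:Ric}
R'=e^{-w}(we^{2w}+R^2),\qquad(\psi^2)'=-2Re^{-w}\psi^2,\qquad R(0)=R(L)=0.
\end{equation}
Since $we^{2w}\geq-R_*^2$, where $R_*=(2e)^{-1/2}$, we have $R'\geq e^{-w}(R-R_*)(R+R_*)$. Hence each of $R+R_*$ and $R-R_*$ becomes nondecreasing after multiplication by a positive integrating factor. The first is positive at $0$ and the second is negative at $L$. So $|R|<R_*$ on $[0,L]$.

We can therefore define a $C^1$ function $\gamma$ with values in $[0,1/2)$ by $\gamma e^{-2\gamma}=R^2$. Put
\[
q=R^2,\qquad k=(1-2\gamma)e^{-2\gamma}>0,\qquad p=\gamma+\frac{2\gamma}{1-2\gamma}.
\]
Then $(R\gamma)'=pR'$ and $k(p-\gamma)=2q$. With $G(\xi)=\xi e^{2\xi}+q$, equations (\ref{eq:Ric}) give
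\begin{equation}
\label{eq:Calib}
we^w(w\psi^2-\psi'^2)+(\psi^2R\gamma)'=\psi^2e^{-w}F,\qquad
F=(w+p)G(w)-2q(w+\gamma).
\end{equation}

We claim that $F\geq0$, with equality only where $w=-\gamma$. Note that $G(-\gamma)=0$ and $G'(-\gamma)=k$. The function $G$ is convex on $[-1,\infty)$ and decreasing on $(-\infty,-1]$. Thus $G(\xi)\geq k(\xi+\gamma)$ for all real $\xi$. If $w+p\geq0$, then
\[
F\geq k(w+p)(w+\gamma)-k(p-\gamma)(w+\gamma)=k(w+\gamma)^2.
\]
If $w+p<0$, then $w<0$ and $G(w)<q$, so that
\[
F>q(w+p)-2q(w+\gamma)=q(p-w-2\gamma)\geq2q(p-\gamma)\geq0.
\]
This proves the claim.

Integrating (\ref{eq:Calib}) shows that the integral in the lemma is nonnegative. If it vanishes, then $w\equiv-\gamma$, and so $R'=e^{-w}G(w)\equiv0$. Hence $R\equiv0$ and $w\equiv0$, which was excluded.
\end{proof}

\subsection*{Transport of trial functions}

Fix $\rho_0\in C^1(\overline\Omega)$ with $\rho_0>0$ on $\overline\Omega$. Let $\PP$ be the set of nonnegative $\rho\in L^1(\Omega)$ with the same integral as $\rho_0$. Write
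\[
H(\rho)=\int_\Omega\rho\log\rho\,dx,\qquad
W(\rho,\tilde\rho)^2=\min_\pi\int|x-y|^2\,d\pi(x,y),
\]
where $\pi$ ranges over the measures with marginals $\rho$ and $\tilde\rho$. The Wasserstein distance $W$ is a metric on $\PP$, and it is continuous under weak convergence because $\Omega$ is bounded \cite[Chapter 7]{Vil}.

The following lemma uses Ekeland's penalization \cite{Eke} and the variation of Jordan, Kinderlehrer and Otto \cite{JKO}. It does not require convexity.

\begin{lemma}[Trial Function Lemma]
\label{lem:Trial}
Let $V,h\in C^1(\overline\Omega)$, $\alpha>0$ and $s\geq0$, and put $U=V+\alpha h$. There is $\psi\in H^1(\Omega)$ such that $\rho=e^U\psi^2$ belongs to $\PP$, has finite entropy $H(\rho)$, and satisfies
\begin{align}
\int_\Omega e^U|\nabla\psi|^2\,dx&\leq\frac{s^2}4,\label{eq:Slope}\\
\alpha\int_\Omega h(\rho-\rho_0)\,dx&\geq H(\rho)-H(\rho_0)-\int_\Omega V(\rho-\rho_0)\,dx+sW(\rho,\rho_0).\label{eq:Gain}
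\end{align}
\end{lemma}

\begin{proof}
Consider the functional
\[
J(\rho)=H(\rho)-\int_\Omega U\rho\,dx+sW(\rho,\rho_0),\qquad\rho\in\PP.
\]
A minimizing sequence has bounded entropy, so a subsequence converges weakly in $L^1$. Since $H$ is weakly lower semicontinuous, $J$ has a minimizer $\rho$. Inequality (\ref{eq:Gain}) is a rearrangement of $J(\rho)\leq J(\rho_0)$.

Let $X\in C_c^\infty(\Omega;\R^N)$. For small $|\tau|$, the map $x\mapsto x+\tau X(x)$ is a diffeomorphism of $\Omega$, and it pushes $\rho$ forward to some $\rho_\tau\in\PP$. We have
\[
H(\rho_\tau)=H(\rho)-\int_\Omega\rho\log\det(\mathrm{Id}+\tau DX)\,dx,\qquad
W(\rho_\tau,\rho)\leq|\tau|\,\|X\|_{L^2(\rho)}.
\]
Using $J(\rho_\tau)\geq J(\rho)$ and letting $\tau\to0$ from both sides gives
\[
\Big|\int_\Omega\rho\,(\nabla\cdot X+\nabla U\cdot X)\,dx\Big|\leq s\|X\|_{L^2(\rho)}.
\]
By Riesz representation there is a vector field $Y$ with $\|Y\|_{L^2(\rho)}\leq s$ and $\nabla\rho-\rho\nabla U=\rho Y$ in the sense of distributions. Thus $\omega=e^{-U}\rho$ lies in $W^{1,1}(\Omega)$ and $\nabla\omega=\omega Y$. For $\epsilon>0$ it follows that $|\nabla\sqrt{\omega+\epsilon}|^2\leq\omega|Y|^2/4$. Letting $\epsilon\to0$ shows that $\psi=\sqrt\omega$ lies in $H^1(\Omega)$ and satisfies (\ref{eq:Slope}).
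\end{proof}

Convexity enters through the next lemma. It is a known form of displacement convexity \cite{McC,OV}. We include a proof, following the method of Cordero-Erausquin \cite{CE}, because we need the boundary term and the case of equality.

\begin{lemma}[Tangent Inequality]
\label{lem:Tangent}
Let $\Omega$ be convex. Let $f\in C[0,\infty)\cap C^2(0,\infty)$ with $f(0)=0$, and suppose that $P(\xi)=\xi f'(\xi)-f(\xi)$ satisfies
\begin{equation}
\label{eq:McC}
P(\xi)\geq0\quad\text{and}\quad\xi P'(\xi)\geq\Big(1-\frac1N\Big)P(\xi)\qquad\text{for all }\xi>0.
\end{equation}
Then for every $\rho\in\PP$,
\[
\int_\Omega f(\rho)\,dx\geq\int_\Omega f(\rho_0)\,dx-sW(\rho,\rho_0),\qquad\text{where }
s^2=\int_\Omega\frac{|\nabla P(\rho_0)|^2}{\rho_0}\,dx.
\]
When $f(\xi)=\xi\log\xi$, equality holds only for $\rho=\rho_0$.
\end{lemma}

\begin{proof}
We use the theorems of Brenier \cite{Bre} and McCann \cite{McC}; see \cite[Theorems 2.12 and 4.8]{Vil}. They give a convex function $\Phi$ whose gradient pushes $\rho_0$ forward to $\rho$, with
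\[
W(\rho,\rho_0)^2=\int_\Omega\rho_0|\nabla\Phi-x|^2\,dx,\qquad
\rho_0=\rho(\nabla\Phi)\det M\quad\text{a.e. in }\Omega.
\]
Here $M$ is the density of the absolutely continuous part of the Hessian of $\Phi$. Extend $\Phi$ from $\Omega$ to $\R^N$ as the supremum of its tangent planes. Since $\overline\Omega$ is convex, $\nabla\Phi\in\overline\Omega$ a.e.\ in $\R^N$.

Let $\Psi(\tau)=\tau^Nf(\tau^{-N})$. Then $\Psi'(\tau)=-N\tau^{N-1}P(\tau^{-N})$, so $\Psi$ is convex by (\ref{eq:McC}). Put $\tau_0=\rho_0^{-1/N}$. Changing variables, and then using the convexity of $\Psi$ and the arithmetic-geometric mean inequality, we obtain
\begin{align}
\int_\Omega f(\rho)\,dx-\int_\Omega f(\rho_0)\,dx
&=\int_\Omega\rho_0\big[\Psi(\tau_0(\det M)^{1/N})-\Psi(\tau_0)\big]\,dx\notag\\
&\geq-N\int_\Omega P(\rho_0)\big((\det M)^{1/N}-1\big)\,dx\notag\\
&\geq-\int_\Omega P(\rho_0)(\tr M-N)\,dx.\label{eq:AMGM}
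\end{align}

Let $\Phi_\epsilon$ be a mollification of $\Phi$. Its gradient takes values in $\overline\Omega$, so $(\nabla\Phi_\epsilon-x)\cdot n\leq0$ on $\partial\Omega$ by convexity. The divergence theorem gives
\[
\int_\Omega P(\rho_0)(\Delta\Phi_\epsilon-N)\,dx\leq-\int_\Omega\nabla P(\rho_0)\cdot(\nabla\Phi_\epsilon-x)\,dx.
\]
Let $\epsilon\to0$, and write $\nu\geq0$ for the singular part of the measure $\Delta\Phi$. Lower semicontinuity on the open set $\Omega$ and Cauchy--Schwarz give
\begin{equation}
\label{eq:Sing}
\int_\Omega P(\rho_0)(\tr M-N)\,dx+\int_\Omega P(\rho_0)\,d\nu\leq sW(\rho,\rho_0).
\end{equation}
Together with (\ref{eq:AMGM}), this proves the inequality.

Suppose that $f(\xi)=\xi\log\xi$ and that equality holds. Now $P(\rho_0)=\rho_0>0$, and $\Psi(\tau)=-N\log\tau$ is strictly convex. Equality in (\ref{eq:AMGM}) forces $\det M=1$ and $\tr M=N$, so $M$ is the identity a.e. Also $\nu(\Omega)=0$ by (\ref{eq:Sing}), so the Hessian has no singular part in $\Omega$. Thus $\nabla\Phi$ is a translation on $\Omega$. It maps the bounded set $\Omega$ into $\overline\Omega$, so it is the identity and $\rho=\rho_0$.
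\end{proof}

\section{\textbf{Proofs of Main Results}}

\subsection*{Proof of Theorem \ref{thm:Arb}: Arbitrary thresholds}

\begin{proof}
Let $\xi(\alpha)=e^\alpha/(1+e^\alpha)$. Choose a positive continuous function $F$ on $[0,1]$ with $F(\xi(\alpha))=\Lambda(\alpha)$ for $\alpha\in I$. The Bernstein polynomials of $F$ converge to $F$ uniformly. Hence for some degree $\ell$ the function
\[
\Lambda_\ell(\alpha)=\sum_{k=0}^\ell F\Big(\frac k\ell\Big)\binom\ell k\xi(\alpha)^k(1-\xi(\alpha))^{\ell-k}
=\frac{\sum_kF(k/\ell)\binom\ell ke^{(k+1)\alpha}}{\sum_k\binom\ell ke^{(k+1)\alpha}}
\]
is within $\epsilon/4$ of $\Lambda$ on $I$.

For $k=0,\dots,\ell$, let $\mu_S=k+1$ on an interval of length $c_S\binom\ell k/(k+1)$, and let $\mu_T=k+1$ on an interval of length $c_TF(k/\ell)\binom\ell k$. Choose $c_S,c_T>0$ so that each family of intervals partitions $(0,1)$, and let $\kappa=c_S/c_T$. Then $b/a=\Lambda_\ell$.

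After a translation we may assume that $[-r,r]^N\subset\Omega$ for some $r>0$. By Lemma \ref{lem:Sink}, fix $\delta$ so small that $\overline{D_\delta}\subset\Omega$ and $\lambda_*(\,\cdot\,;D_\delta,m_\delta)$ is within $\epsilon/4$ of $\Lambda_\ell$ on $I$. By Lemma \ref{lem:Reflect}, fix $t$ so large that $\lambda_*(\,\cdot\,;\Omega,m_\delta^t)$ is within $\epsilon/4$ of $\lambda_*(\,\cdot\,;D_\delta,m_\delta)$ on $I$.

Finally, extend $m_\delta^t$ by $-t$ to all of $\R^N$ and mollify. This gives smooth, uniformly bounded functions $m_j$ that converge to $m_\delta^t$ a.e. Lemma \ref{lem:Cont}, applied along arbitrary convergent sequences $\alpha_j\in I$, shows that $\lambda_*(\,\cdot\,;\Omega,m_j)\to\lambda_*(\,\cdot\,;\Omega,m_\delta^t)$ uniformly on $I$. Take $m=m_j$ with $j$ large.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:1D}: Monotonicity on an interval}

\begin{proof}
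Fix $\lambda>0$. The eigenvalue $\sigma=\sigma(\alpha,\lambda)$ is simple, so it depends smoothly on $\alpha$. Its eigenfunction $\psi>0$ satisfies
\[
(e^{\alpha m}\psi_x)_x+(\lambda m-\sigma)e^{\alpha m}\psi=0
\]
with Neumann conditions. Differentiating the Rayleigh quotient gives
\[
\partial_\alpha\sigma\int_\Omega e^{\alpha m}\psi^2\,dx=\int_\Omega m\,e^{\alpha m}\big((\lambda m-\sigma)\psi^2-\psi_x^2\big)\,dx.
\]
Without the leading factor $m$, the integral on the right is zero. We may therefore replace that factor by $m-\sigma/\lambda$.

For $\alpha>0$, put $w=\alpha(m-\sigma/\lambda)$ and $y=x\sqrt{\lambda/\alpha}$. The equation becomes $(e^w\psi_y)_y+we^w\psi=0$, and $\partial_\alpha\sigma$ is a positive multiple of $\int we^w(w\psi^2-\psi_y^2)\,dy$. Since $m$ is nonconstant, Lemma \ref{lem:Ric} gives $\partial_\alpha\sigma>0$. Thus $\sigma$ is strictly increasing on $[0,\infty)$.

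By (\ref{eq:Equiv}), the threshold is nonincreasing. Suppose that $\alpha_1<\alpha_2$ and $\lambda=\lambda_*(\alpha_1)>0$. Then (\ref{eq:Equiv}) and continuity in $\lambda$ give $\sigma(\alpha_1,\lambda)=0$. Hence $\sigma(\alpha_2,\lambda)>0$, which means that $\lambda_*(\alpha_2)<\lambda$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:Convex}: Benefit of advection}

\begin{proof}
Let $\phi$ be the principal eigenfunction for $\alpha=0$, with $\int_\Omega\phi^2\,dx=1$. It lies in $C^1(\overline\Omega)$ and is positive on $\overline\Omega$. Put
\[
\rho_0=\phi^2,\qquad s^2=\int_\Omega\frac{|\nabla\rho_0|^2}{\rho_0}\,dx=4\int_\Omega|\nabla\phi|^2\,dx.
\]
Apply Lemma \ref{lem:Trial} with $V=0$ and $h=m$, to obtain $\psi$ and $\rho=e^{\alpha m}\psi^2$ with $\int_\Omega\rho\,dx=1$. The function $f(\xi)=\xi\log\xi$ has $P(\xi)=\xi$, so it satisfies (\ref{eq:McC}). By Lemma \ref{lem:Tangent}, the right side of (\ref{eq:Gain}) is nonnegative, and it is positive unless $\rho=\rho_0$. Using this and (\ref{eq:Slope}),
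\[
\sigma(\alpha,\lambda)\geq\lambda\int_\Omega m\rho\,dx-\int_\Omega e^{\alpha m}|\nabla\psi|^2\,dx
\geq\lambda\int_\Omega m\rho_0\,dx-\frac{s^2}4=\sigma(0,\lambda).
\]

Suppose that both ends equal the same number $\sigma$. Then $\rho=\rho_0$, so $\psi=e^{-\alpha m/2}\phi$. Moreover $\psi$ maximizes the Rayleigh quotient, so it is an eigenfunction. Testing its equation with $e^{-\alpha m}/\psi$ gives
\[
\int_\Omega(\lambda m-\sigma)\,dx
=-\int_\Omega\nabla\log\psi\cdot(\nabla\log\psi+\alpha\nabla m)\,dx
=-\int_\Omega\Big(|\nabla\log\phi|^2-\frac{\alpha^2}4|\nabla m|^2\Big)\,dx.
\]
Testing the equation for $\phi$ with $1/\phi$ shows that the left side also equals $-\int_\Omega|\nabla\log\phi|^2\,dx$. Hence $m$ is constant, a contradiction.

For the last statement, take $\lambda=\lambda_*(0)>0$. Then $\sigma(0,\lambda)=0$, so $\sigma(\alpha,\lambda)>0$, and (\ref{eq:Equiv}) gives $\lambda_*(\alpha)<\lambda$.
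\end{proof}

\section{\bf{Proofs of Applications: Corollary \ref{cor:Pers} and Theorem \ref{thm:Inv}}}

\subsection*{Proof of Corollary \ref{cor:Pers}: Persistence and extinction}

\begin{proof}
For (i), choose a compact interval $I\subset(0,\infty)$ containing $I_+\cup I_-$. Let $\Lambda$ be a positive continuous function on $I$ that equals $\lambda/2$ on $I_+$ and $2\lambda$ on $I_-$. Apply Theorem \ref{thm:Arb} with $\epsilon=\lambda/2$ and use (\ref{eq:Equiv}). Parts (ii) and (iii) follow from Theorems \ref{thm:1D} and \ref{thm:Convex} when $m$ is nonconstant. When $m$ is constant, $\sigma=\lambda m$ does not depend on $\alpha$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:Inv}: Invasion at every advection rate}

\begin{proof}
Put
\[
z=\alpha\theta,\qquad h=m-\theta,\qquad\rho_0=z^2e^z,\qquad s^2=4\int_\Omega e^z|\nabla z|^2\,dx.
\]
Apply Lemma \ref{lem:Trial} with $V=z$, so that $U=\alpha m$. We obtain $\psi$ and $\rho=e^{\alpha m}\psi^2\in\PP$. The main point is to show that the right side of (\ref{eq:Gain}) is nonnegative.

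\medskip
\textbf{Step 1: Absorbing the potential.} Let $\zeta:[0,\infty)\to[0,\infty)$ be the inverse of the function $y\mapsto y^2e^y$. Define
\[
Z(\xi)=\int_0^\xi\zeta(\tau)\,d\tau,\qquad f(\xi)=\xi\log\xi-Z(\xi).
\]
Since $\zeta(\xi)\leq1+\log^+\xi$ and $H(\rho)<\infty$, the function $Z(\rho)$ is integrable. Also $Z$ is convex and $Z'(\rho_0)=z$, so $z(\rho-\rho_0)\leq Z(\rho)-Z(\rho_0)$. Hence
\begin{equation}
\label{eq:Absorb}
H(\rho)-H(\rho_0)-\int_\Omega z(\rho-\rho_0)\,dx\geq\int_\Omega f(\rho)\,dx-\int_\Omega f(\rho_0)\,dx.
\end{equation}

\medskip
\textbf{Step 2: Checking (\ref{eq:McC}).} Write $\xi=y^2e^y$. Then $f'(\xi)=1+2\log y$, and
\[
P'(\xi)=\xi f''(\xi)=\frac2{2+y},\qquad
P(\xi)=\int_0^y2\tau e^\tau\,d\tau=2\big((y-1)e^y+1\big)\geq0.
\]
Since $N\leq8$, it suffices to prove $\xi P'\geq\frac78P$. This is equivalent to
\[
k(y)=e^y(y^2-7y+14)-7y-14\geq0.
\]
We have $k(0)=0$ and
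\[
k'(y)=e^y(y^2-5y+7)-7,\qquad k''(y)=e^y(y-1)(y-2).
\]
So the minimum of $k'$ on $[0,\infty)$ is attained at $0$ or $2$. As $k'(0)=0$ and $k'(2)=e^2-7>0$, we conclude that $k\geq0$.

\medskip
\textbf{Step 3: Conclusion.} We have $\nabla P(\rho_0)=2ze^z\nabla z$, so our $s$ is the constant in Lemma \ref{lem:Tangent}. That lemma, (\ref{eq:Absorb}) and (\ref{eq:Gain}) give $\int_\Omega h\rho\,dx\geq\int_\Omega h\rho_0\,dx$. By (\ref{eq:Theta}) we have $d\Delta z+\lambda hz=0$ with Neumann conditions. Testing with $ze^z$ gives
\[
\lambda\int_\Omega h\rho_0\,dx=d\int_\Omega(1+z)e^z|\nabla z|^2\,dx.
\]
Now use $\psi$ as a trial function for $\sigma_{\rm inv}$. By (\ref{eq:Slope}),
\[
\sigma_{\rm inv}\int_\Omega\rho_0\,dx\geq\lambda\int_\Omega h\rho\,dx-\frac{s^2}4
\geq\int_\Omega(d-1+dz)e^z|\nabla z|^2\,dx.
\]
Substituting $z=\alpha\theta$ gives the stated bound. It is positive, because by (\ref{eq:Theta}) a constant $\theta$ would force $m$ to be constant.
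\end{proof}

\end{document}
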